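\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem,titlesec}
\usepackage[margin=1in]{geometry}
\titleformat{\section}[hang]{\normalfont\bfseries}{\thesection.~}{0pt}{}
\titleformat{\subsection}[runin]{\normalfont\itshape}{\thesubsection.~}{0pt}{}[.]
\newtheoremstyle{res}{1em}{1em}{\itshape}{\parindent}{\scshape}{.}{.5em}{}
\theoremstyle{res}
\newtheorem{pro}{Proposition}
\newtheorem{lmm}[pro]{Lemma}
\setlist{noitemsep}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ph}{\hat{\mathbf{p}}}
\newcommand{\pc}{\check{\mathbf{p}}}

\begin{document}

\title{\Large\bfseries Separation and Pooling in Costly Persuasion:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{jiang} studies the D1 equilibria of a persuasion game in which a partially informed sender pays a log-likelihood ratio cost for a public experiment. Below a threshold on the cost of good news, the outcome is unique, the types that experiment separate, and private information weakly adds to what the receiver learns. Above it, single-crossing fails, the types can pool, and the receiver can learn less. I give a short, self-contained proof of this result, including the exact sets of separating, pooling and uninformative outcomes. An experiment shared by several types must minimize the sender's bad-state payoff along an arc of an indifference curve. In suitable coordinates, this test is decided by the sign of one concave function and one comparison of slopes. The argument also closes a gap in the original proof.

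\vskip 1em
\noindent{\scshape JEL Codes:} C72, D82, D83
\end{abstract}

\section{Introduction}

Someone who commissions a public test usually has an idea of how it will turn out. A manufacturer seeking certification, for instance, has already tried her product in house. The certifier can then learn from the test she picks as well as from its result. Does her private knowledge lead to a more informative test or to a less informative one?

The main result of \citet{jiang} is that the answer depends on the costs $C_g$ and $C_b$ of good and bad news. There is a threshold $\hat K(C_b)$ with the following properties. If $C_g\le\hat K(C_b)$, single-crossing holds and the D1 criterion selects one outcome. Every type that experiments is revealed, and her experiment is at least as informative as the one she would run if her type were public. If $C_g>\hat K(C_b)$, single-crossing fails and the D1 pooling outcomes form a segment of a particular curve. When the segment is nonempty, one of its ends is less informative than the experiment of an uninformed sender.

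This paper proves that result in full by a shorter route, which has three steps. First, D1 amounts to the absence of one kind of deviation: an experiment that would persuade the receiver if he attributed it to the lowest type who gains from it. Second, along any type's indifference curve, all lower types rank experiments in the same way, namely by the payoff $B$ in the bad state. So an experiment can be shared only if it minimizes $B$ on the persuasive part of the indifference curve of its highest user. This one test covers small deviations, large deviations, and deviations from not experimenting. Third, there are coordinates $(x,L)$ in which the payoff in each state is affine in a single function of $L$. The behavior of $B$ along an indifference curve can be read from these formulas.

\subsection{Related literature}

The game combines Bayesian persuasion \citep{kg}, costly experiments \citep{gk}, and a partially informed sender \citep{hedlund}. Its cost function is axiomatized by \citet{pst}. The D1 criterion comes from \citet{bs} and \citet{ck}, and \citet{cis} apply it to double-crossing preferences.

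The only earlier proof I know is in \citet{jiang}. The model and the results are due to that paper, apart from small additions such as the formula for $p_\theta$ in Proposition \ref{p:sep}. I assume none of its lemmas, but I reuse several of its ideas: the variable $e^{-L}$, the functions $\Delta$, $m$ and $n$ below, the belief that attributes a deviation to the lowest type who gains, and the plan of comparing a pooling experiment with the far end of its indifference curve and differentiating at a tie. Section \ref{s:compare} explains where the proofs differ.

Two other ingredients are classical. The recursive construction of the least-cost separating outcome follows \citet{riley}, \citet{engers}, \citet{cs} and \citet{mt}. The coordinates are those of the sequential test of \citet{wald}: in log-odds, $L$ is the distance between the stopping boundaries, and $-\ln x$ is the distance from the start to the upper boundary.

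\vskip 1em

Section \ref{s:model} sets up the game. Section \ref{s:sc} finds the threshold and develops the test. Section \ref{s:eq} states the equilibrium characterization. Section \ref{s:disc} treats partial pooling and compares the two proofs. The Appendix proves every lemma and proposition.

\section{The Model}\label{s:model}

The state is good or bad. The sender (she) privately observes her type $\theta\in\{1,\dots,N\}$, where $N\ge2$ and every type has positive probability. Type $\theta$ assigns probability $\mu_\theta$ to the good state. The receiver (he) takes the high action exactly when his posterior is at least $\bar\beta$, and
\[
0<\mu_1<\dots<\mu_N<\bar\beta<1.
\]
His prior $\mu_0\in(\mu_1,\mu_N)$ is the mean of the $\mu_\theta$.

\subsection{Experiments and payoffs}

The sender publicly chooses a binary experiment $\pi=(p,q)$. Here $p\ge q$ are the probabilities of the good outcome in the good and bad states, whatever her type. She earns $1$ from the high action and $0$ from the low action. With belief $\mu$, she pays
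\[
c(\pi|\mu)=\mu C_gD(p\|q)+(1-\mu)C_bD(q\|p),\qquad
D(p\|q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q},
\]
where $C_g,C_b>0$.\footnote{This is the expected fall in $C_g\mu\ln\frac{1-\mu}{\mu}+C_b(1-\mu)\ln\frac{\mu}{1-\mu}$, which is how \citet{jiang} defines the cost. Indeed, log-odds move by the log-likelihood ratio of the outcome, and weighting by the posterior of a state is the same as conditioning on that state and multiplying by its prior.} Experiments that can reveal a state have infinite cost and may be dropped. Those with $p=q$ are free and are identified with the \emph{uninformative experiment} $o=(0,0)$. The rest are \emph{informative} and form the set $\Pi^\circ=\{0<q<p<1\}$. An informative experiment is Blackwell more informative than another if it has a weakly lower $q/p$ and a weakly higher $(1-q)/(1-p)$.

Let $\beta\in[\mu_1,\mu_N]$ be the receiver's belief after he sees $\pi$ but before he sees its outcome. The bad outcome never induces the high action. The good outcome of an informative experiment does so exactly when $\pi$ belongs to
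\[
P(\beta)=\{\pi\in\Pi^\circ\cup\{o\}:q\le\Q(\beta)p\},\qquad
\Q(\beta)=\frac{\beta(1-\bar\beta)}{(1-\beta)\bar\beta}.
\]
Call the members of $P(\beta)$, including $o$, \emph{persuasive at} $\beta$. An unpersuasive experiment gives the sender a strictly negative payoff. A persuasive one gives her
\[
f(\pi,\mu)=\mu G(\pi)+(1-\mu)B(\pi),\qquad G=p-C_gD(p\|q),\quad B=q-C_bD(q\|p),
\]
with $G(o)=B(o)=0$. Write $f_\theta=f(\cdot,\mu_\theta)$, $P_\theta=P(\mu_\theta)$, $Q_\theta=\Q(\mu_\theta)$, and
\[
V(\mu,\beta)=\sup_{\pi\in P(\beta)}f(\pi,\mu)\ge0.
\]
The words ``better'' and ``worse'' for type $\theta$ always refer to $f_\theta$.

\subsection{Equilibrium}

An equilibrium consists of an \emph{outcome} $(\pi_1,\dots,\pi_N)$ and beliefs $\beta(\pi)\in[\mu_1,\mu_N]$, such that the beliefs obey Bayes' rule on the path and each $\pi_\theta$ is optimal for type $\theta$. It is \emph{pooling} if all types choose one informative experiment, \emph{uninformative} if all choose $o$, and \emph{separating} if their choices are distinct.

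\subsection{The D1 criterion}

For an off-path experiment $\pi$, let $D_\theta$ (respectively $D^0_\theta$) be the set of beliefs in $[\mu_1,\mu_N]$ at which $\pi$ gives type $\theta$ strictly more than (respectively at least) her equilibrium payoff. Type $i$ is \emph{eliminated} if $D^0_i\subsetneq D_j$ for some $j$. The D1 criterion requires $\beta(\pi)$ to be an average of the priors of the types that are not eliminated. A \emph{D1 outcome} is the outcome of an equilibrium that meets this requirement.

Given an outcome, let $v_\theta=f_\theta(\pi_\theta)$. Call $\pi$ a \emph{credible deviation} for type $\theta$ if
\[
\pi\in P_\theta,\qquad f_\theta(\pi)>v_\theta,\qquad f_k(\pi)\le v_k\ \text{ for all }k<\theta.
\]

\begin{lmm}\label{l:d1}
An outcome is a D1 outcome if and only if:
\begin{enumerate}[label=(E\arabic*)]
\item each $\pi_\theta$ is persuasive at the belief that Bayes' rule assigns to it;
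\item $v_\theta\ge0$ and $v_\theta\ge f_\theta(\pi_k)$ for all $\theta$ and $k$;
\item no type has a credible deviation.
\end{enumerate}
Conditions (E1) and (E2) hold in every equilibrium.
\end{lmm}

\section{The Single-Crossing Property}\label{s:sc}

\subsection{Coordinates}

For $\pi\in\Pi^\circ$, let $x=q/p$ and $L=\ln\frac{p(1-q)}{q(1-p)}>0$. Then
\begin{equation}\label{e:xL}
e^L-1=\frac{p-q}{q(1-p)}=\frac{1-x}{x(1-p)},\qquad
1-e^{-L}=\frac{p-q}{p(1-q)}=\frac{1-x}{1-q}.
\end{equation}
So $(x,L)$ are coordinates on $\Pi^\circ$, with range $e^{-L}<x<1$. A \emph{ray} is a set on which $x$ is constant; along it, $p$ rises from $0$ to $1$ as $L$ rises. A \emph{locus} is a set on which $L$ is constant; along it, $q$ rises from $0$ to $1$ as $x$ rises.

Since $D(p\|q)=-\ln x-(1-p)L$ and $D(q\|p)=\ln x+(1-q)L$, (\ref{e:xL}) gives
\begin{equation}\label{e:GB}
G=1+C_g\Big[\ln x+\frac{1-x}{x}A(L)\Big],\qquad
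B=1-C_b\big[\ln x+(1-x)R(L)\big],
\end{equation}
where
\[
A(L)=\frac{L-1/C_g}{e^L-1},\qquad R(L)=\frac{L+1/C_b}{1-e^{-L}}>0.
\]
Both payoffs in (\ref{e:GB}) vanish at $x=e^{-L}$. Thus $G$ and $B$ tend to $0$ as $\pi$ approaches $o$ along a ray or a locus.

\subsection{Indifference curves}

In the original variables,
\begin{equation}\label{e:grad}
\begin{aligned}
\partial_pG&=1-C_gL, &\qquad \partial_qG&=C_g\frac{p-q}{q(1-q)},\\
\partial_pB&=-C_b\frac{p-q}{p(1-p)}, & \partial_qB&=1+C_bL.
\end{aligned}
\end{equation}
The following consequence is used throughout: \emph{lowering $q$ preserves persuasiveness and strictly lowers both $G$ and $B$.}

For fixed $p$ and $\mu\in(0,1)$, the payoff $f$ rises from $-\infty$ to $p$ as $q$ rises from $0$ to $p$. So the indifference curve $\{f(\cdot,\mu)=v\}$, for $v<1$, is the graph of a smooth function of $p\in(\max\{v,0\},1)$. Curves are always parametrized by $p$. If $v=0$, the curve also contains $o$ as its left endpoint. The payoff $B$ is continuous there, because $G,B\le p$ and $\mu G+(1-\mu)B=0$.

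Along an indifference curve, other types care only about $B$, since
\begin{equation}\label{e:affine}
f(\cdot,\mu')=\frac{\mu'}{\mu}f(\cdot,\mu)+\Big(1-\frac{\mu'}{\mu}\Big)B.
\end{equation}
Lower types want $B$ to be high, and higher types want it to be low.

Let $\Delta=\partial_qG\,\partial_pB-\partial_pG\,\partial_qB$. By (\ref{e:xL}) and (\ref{e:grad}), $\Delta=C_gC_b\,\delta(L)$, where
\begin{equation}\label{e:delta}
\delta(L)=(L-1/C_g)(L+1/C_b)-(1-e^{-L})(e^L-1).
\end{equation}
Note that $\delta$ has the sign of $AR-1$. The slope of an indifference curve is $MRS=-\partial_pf/\partial_qf$, and direct differentiation gives
\begin{equation}\label{e:dB}
\frac{\partial MRS}{\partial\mu}=\frac{\Delta}{(\partial_qf)^2},\qquad\text{and}\qquad
\frac{dB}{dp}=\frac{\mu\Delta}{\partial_qf}\ \text{ along the curve}.
\end{equation}
The \emph{single-crossing property} is the requirement that $\partial MRS/\partial\mu\le0$ on $\Pi^\circ$. It is therefore equivalent to $\delta\le0$.

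\subsection{Rays and the symmetric information benchmark}

Let $\phi(z)=e^z-1-z$. By (\ref{e:xL}) and (\ref{e:grad}), along a ray $dG/dp=m(L)$ and $dB/dp=x\,n(L)$, where
\begin{equation}\label{e:mn}
\begin{aligned}
m(L)&=1-C_g\phi(-L)=C_g(1-e^{-L})(1-Ae^L),\\
n(L)&=1-C_b\phi(L)=C_b(1-e^{-L})(R-e^L).
\end{aligned}
\end{equation}
Both functions decrease strictly from $1$ to $-\infty$. Let $L_g$ and $L_b$ be their respective zeros. It follows that along a ray, with $o$ attached, $f$ is continuous and strictly concave in $p\in[0,1)$. It tends to $-\infty$ as $p\to1$, as $B$ does.

Suppose both players have prior $\mu<\bar\beta$. The sender then maximizes $f(\cdot,\mu)$ over $P(\mu)$, so she chooses on the ray $x=\Q(\mu)$. There $df/dp=(\mu/\bar\beta)[\bar\beta m+(1-\bar\beta)n]$. The bracket has a unique zero $L^*$, which lies weakly between $L_g$ and $L_b$.\footnote{That $L^*$ does not depend on $\mu$ reflects the local invariance of optimal posteriors; see \citet{cdl}.} Her unique optimal experiment is thus
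\begin{equation}\label{e:si}
\pi^{si}(\mu)=
\begin{cases}
\text{the experiment with }(x,L)=(\Q(\mu),L^*)&\text{if }\Q(\mu)>e^{-L^*},\\
o&\text{otherwise},
\end{cases}
\end{equation}
and $V(\mu,\mu)>0$ exactly in the first case.

\subsection{Failure of single-crossing}

Single-crossing holds exactly when $L_g\ge L_b$. Define
\[
\hat K(C_b)=1/\phi(-L_b),\qquad\text{where }\phi(L_b)=1/C_b.
\]
Since $\phi(-L_g)=1/C_g$, the sign of $\hat K(C_b)-C_g$ is that of $L_g-L_b$.

\begin{pro}\label{p:sc}
The single-crossing property holds if and only if $C_g\le\hat K(C_b)$. Moreover:
\begin{enumerate}
\item If $C_g\le\hat K(C_b)$, then $\delta(L)<0$ unless $L=L_g=L_b$.
\item If $C_g>\hat K(C_b)$, then $\delta$ has exactly two positive zeros, and they satisfy $\hat L<L_g<L_b<\check L$. Write their loci as $p=\ph(q)$ and $p=\pc(q)$, so that $q<\ph(q)<\pc(q)<1$. Then $\delta$ and $\partial MRS/\partial\mu$ are positive between these loci, zero on them, and negative elsewhere. Raising $C_g$ or lowering $C_b$ lowers $\ph(q)$ and raises $\pc(q)$.
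\item $\hat K$ is smooth, increasing and concave, $\hat K(C_b)>C_b$, and $\hat K'(C_b)\to\infty$ as $C_b\downarrow0$.
\end{enumerate}
\end{pro}

When $C_g>\hat K(C_b)$, let $\hat\Pi$ denote the locus $L=\hat L$. The next lemma turns the local signs into a description of whole indifference curves.

\begin{lmm}\label{l:shape}
\leavevmode
\begin{enumerate}
\item If $C_g\le\hat K(C_b)$, then $B$ is strictly decreasing along every indifference curve.
\item If $C_g>\hat K(C_b)$, then along $\hat\Pi$ both $G$ and $B$ are positive and have positive derivatives in $q$. Along an indifference curve with nonnegative payoff, $L$ takes each of the values $\hat L$ and $\check L$ at most once, and crosses it from below. Thus $B$ strictly falls while $L<\hat L$, then strictly rises while $\hat L<L<\check L$, and then strictly falls.
\end{enumerate}
\end{lmm}

By (\ref{e:affine}), another type's indifference curve meets such a curve at most once in case (i), and at most three times in case (ii).

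\subsection{Deviations}

Let $\theta\ge2$, $\pi\in P_\theta$ and $f_\theta(\pi)\ge0$. Call such a $\pi$ \emph{robust for} $\theta$ if every experiment in $P_\theta$ that is strictly better than $\pi$ for type $\theta$ is also strictly better for all lower types. For $\theta=N$ and $\pi\in\hat\Pi$, this is what \citet{jiang} calls robustness to large deviations.

The \emph{arc} of type $\theta$ through $\pi$ is the part of her indifference curve that lies in $P_\theta$. It sits over the set $\{p:f_\theta(p,Q_\theta p)\ge f_\theta(\pi)\}$. By strict concavity along the ray $x=Q_\theta$, this set is a compact interval, and every point of the arc other than its endpoints lies strictly below that ray.

\begin{lmm}\label{l:test}
\leavevmode
\begin{enumerate}
\item Let $\theta\ge2$, $\pi\in P_\theta$ and $f_\theta(\pi)\ge0$. If $\pi$ minimizes $B$ on the arc of type $\theta$, then it is robust for $\theta$. Otherwise, some experiment in $P_\theta$ is strictly better than $\pi$ for type $\theta$ and strictly worse for all lower types.
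\item If $\pi$ is robust for $\theta$ and persuasive at a belief below $\mu_\theta$, then either $\pi=o$, or $C_g>\hat K(C_b)$ and $\pi\in\hat\Pi$.
\item The hypotheses of (ii) hold if several types choose $\pi$ in a D1 outcome and $\theta$ is the highest of them.
\end{enumerate}
\end{lmm}

By Lemma \ref{l:shape}, a point of $\hat\Pi$ needs to be compared only with the right endpoint of its arc. The comparison yields a cutoff.

\begin{lmm}\label{l:cut}
Let $C_g>\hat K(C_b)$. There is $\hat q\ge0$, depending only on $C_g$, $C_b$, $\bar\beta$ and $\mu_N$, such that $(p,q)\in\hat\Pi\cap P_N$ is robust for $N$ if and only if $q\ge\hat q$. If $\hat\Pi\cap P_N$ is nonempty, it contains points with $q>\hat q$.
\end{lmm}

\section{Pooling and Separating Equilibria}\label{s:eq}

Proposition \ref{p:sc} and the four propositions of this section make up the main result. Together they contain Propositions 1, 2, 5, 6, 7 and 9 and Corollary 8 of \citet{jiang}. Lemma \ref{l:cut} contains Lemma 4 of that paper.

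\subsection{Pooling equilibria}

A common experiment must persuade at the prior, give the lowest type what she can secure alone, and be robust for the highest type.

\begin{pro}\label{p:pool}
Let $C_g>\hat K(C_b)$. The D1 pooling outcomes are the informative experiments $\pi=(p,q)$ such that
\[
q/p\le\Q(\mu_0),\qquad f_1(\pi)\ge V(\mu_1,\mu_1),\qquad p=\ph(q),\qquad q\ge\hat q.
\]
\end{pro}

Whenever $C_g>\hat K(C_b)$, some type distributions admit a continuum of such outcomes. Take $Q_N>e^{-\hat L}$, so that $\hat\Pi\cap P_N$ is nonempty, and $Q_1\le e^{-L^*}$, so that $V(\mu_1,\mu_1)=0$. By Lemmas \ref{l:shape} and \ref{l:cut}, it then suffices that $\mu_0$ be close to $\mu_N$.

\subsection{Uninformative equilibria}

The same test applies to $o$.

\begin{pro}\label{p:null}
Let $C_g>\hat K(C_b)$. There is $\bar\mu\in(0,\bar\beta)$, depending only on $C_g$, $C_b$ and $\bar\beta$, such that $(o,\dots,o)$ is a D1 outcome if and only if $V(\mu_1,\mu_1)=0$ and $\mu_N\le\bar\mu$. If $V(\mu_N,\mu_N)=0$, it is the unique D1 outcome.
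\end{pro}

\subsection{Separating equilibrium under single-crossing}

Each type takes her benchmark experiment, unless she must go further along her ray to deter the type just below. Let $p^{si}_\theta$ be the first coordinate of $\pi^{si}(\mu_\theta)$.

\begin{pro}\label{p:sep}
Let $C_g\le\hat K(C_b)$. There is exactly one D1 outcome, and it has the following properties.
\begin{enumerate}
\item $\pi_1=\pi^{si}(\mu_1)$, so $v_1=V(\mu_1,\mu_1)$. For $\theta\ge2$, $\pi_\theta$ is the unique solution of
\begin{equation}\label{e:prog}
\max_{\pi\in P_\theta}f_\theta(\pi)\quad\text{subject to}\quad f_{\theta-1}(\pi)\le v_{\theta-1}.
\end{equation}
\item This solution is $(p_\theta,Q_\theta p_\theta)$ with $p_\theta=\max\{p^{si}_\theta,r_\theta\}$, where $r_\theta$ is the largest root in $[0,1)$ of $f_{\theta-1}(r,Q_\theta r)=v_{\theta-1}$. In particular, it is also the unique solution of (\ref{e:prog}) restricted to the ray.
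\item $\pi_\theta=o$ if and only if $V(\mu_\theta,\mu_\theta)=0$. All other types choose distinct experiments.
\item No separating equilibrium gives any type $\theta$ more than $v_\theta$.
\end{enumerate}
\end{pro}

\subsection{Implications of the sender's private information}

Both comparisons with the benchmark take place on a single ray, where experiments are ordered by $L$.

\begin{pro}\label{p:black}
If $C_g>\hat K(C_b)$ and D1 pooling outcomes exist, they form a segment of $\hat\Pi$ that contains its upper end. That end has $q/p=\Q(\mu_0)$ and is strictly less informative than $\pi^{si}(\mu_0)$ in the Blackwell order. If $C_g\le\hat K(C_b)$, each $\pi_\theta$ in the D1 outcome either equals $\pi^{si}(\mu_\theta)$ or is strictly more informative.
\end{pro}

\section{Discussions}\label{s:disc}

\subsection{Partial pooling equilibria}

Lemma \ref{l:test} also gives the interval structure described in Section 5.1 of \citet{jiang}.

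\begin{pro}\label{p:partial}
Let $C_g>\hat K(C_b)$. In a D1 outcome, at most one experiment is chosen by several types. It belongs to $\hat\Pi\cup\{o\}$, and the types that choose it are consecutive.
\end{pro}

\subsection{Comparison with the original proof}\label{s:compare}

The original argument uses nine lemmas and verifies D1 separately for pooling, uninformative and separating outcomes. Here D1 is verified once, and the following steps disappear.

\begin{enumerate}
\item The threshold is originally found by an envelope argument and a verification by substitution, and the signs of $m$ and $n$ need a further lemma (Lemma A.2 there). Here both come from evaluating the concave function $\delta$ at $L_g$ and $L_b$.
\item Pooling originally requires showing that the lowest type's participation constraint implies all the others. That uses comparative statics of a benchmark with heterogeneous priors (Lemmas A.3 and A.5). Lemma \ref{l:d1} makes both unnecessary.
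\item The cutoff $\bar\mu$ originally comes from proving that $G=B=0$ has a unique informative solution (Lemma A.7). Here it is the endpoint of a set that is open and upward closed.
\item The separating program originally needs an auxiliary belief and a compactness argument. Here it is solved explicitly.
\end{enumerate}

Two points are also repaired. The proof of Lemma 4 in \citet{jiang} compares the values of $n/m$ at $\hat L$ and at a point beyond $\check L$ by signing the derivative of this ratio. But the ratio has a pole at $L_g$, between the two points, so that sign does not settle the comparison. The lemma is nevertheless true, and (\ref{e:slope}) below supplies the missing inequality. Also, the original argument against pooling under single-crossing needs distinct marginal rates of substitution, which fails on one locus when $C_g=\hat K(C_b)$. Lemma \ref{l:shape}(i) includes this case.

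\section{Conclusions}

Separation and pooling in this game both follow from the behavior of the bad-state payoff along an indifference curve. When $L_g\ge L_b$, this payoff always falls, so the highest type in an informative pool can always leave the others behind. When $L_g<L_b$, it has a local minimum on $\hat\Pi$, and an informative pool can survive only where that minimum is global on the persuasive arc. The extensions in \citet{jiang} to entropy costs and to $\mu_N>\bar\beta$ concern different games and are not treated here.

\clearpage
\appendix
\numberwithin{equation}{section}
\titleformat{\section}[block]{\normalfont\scshape\filcenter}{Appendix~\thesection.~}{0pt}{}
\titleformat{\subsection}[hang]{\normalfont\bfseries}{\thesubsection.~}{0pt}{}

\section{Proofs}

One elementary fact is used twice. If a differentiable function on an interval has a positive derivative at each of its zeros, then it has at most one zero, and it is negative before that zero and positive after it.

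\subsection{Proof of Lemma \ref{l:d1}}

\begin{proof}
The experiment $o$ pays $0$ and an unpersuasive experiment pays less, so (E1) and (E2) hold in every equilibrium. Assume them from now on. Fix an off-path $\pi$ and let $I=\{\beta\in[\mu_1,\mu_N]:\pi\in P(\beta)\}$. Then $D_\theta=I$ if $f_\theta(\pi)>v_\theta$, and $D_\theta=\emptyset$ otherwise. The same holds for $D^0_\theta$ with a weak inequality.

Suppose type $\theta$ has a credible deviation. It is informative, since $v_\theta\ge0$. Lower its $q$ slightly. We obtain an off-path experiment in $P_\theta$ from which type $\theta$ strictly gains and all lower types strictly lose. Those types are eliminated, so D1 requires a belief of at least $\mu_\theta$. Type $\theta$ then deviates. Hence (E3) is necessary.

Conversely, assume (E3). Attribute each off-path $\pi$ to the lowest type $\theta$ with $f_\theta(\pi)>v_\theta$. She is not eliminated, since $D^0_\theta=I$. By (E3), $\pi\notin P_\theta$, so nobody gains from $\pi$. If there is no such type, then nobody gains and nobody is eliminated, and any belief will do. On-path deviations are excluded by (E2).
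\end{proof}

\subsection{Proof of Proposition \ref{p:sc}}

\begin{proof}
The function $\delta$ is negative at $0$ and for large $L$. It is strictly concave, since $\delta''=2-e^L-e^{-L}<0$ for $L>0$. By the monotonicity of $m$ and $n$,
\begin{equation}\label{e:factors}
L-1/C_g\ge1-e^{-L}\iff L\ge L_g,\qquad
L+1/C_b\ge e^L-1\iff L\le L_b,
\end{equation}
with equality exactly at $L_g$ and $L_b$, respectively.

(i) If $C_g=\hat K(C_b)$, both equalities hold at $L_g=L_b$. At that point $\delta=0$ and
\[
\delta'=(L-1/C_g)+(L+1/C_b)-(e^L-e^{-L})=0.
\]
So $\delta<0$ everywhere else. Lowering $C_g$ strictly lowers $\delta$ at every $L$.

(ii) If $C_g>\hat K(C_b)$, then $L_g<L_b$, and (\ref{e:factors}) gives $\delta>0$ on $[L_g,L_b]$. So single-crossing fails, and concavity gives the two zeros and the signs. At a zero, both $L-1/C_g$ and $L+1/C_b$ are positive. Raising $C_g$ or lowering $C_b$ therefore makes $\delta$ positive at both old zeros, so $\hat L$ falls and $\check L$ rises. The claims about $\ph$ and $\pc$ follow because $L$ increases with $p$ at fixed $q$.

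(iii) Write $L$ for $L_b$, a smooth decreasing function of $C_b$ that tends to $\infty$ as $C_b\downarrow0$. Then $\hat K$ is smooth, and $\hat K>C_b$ because $\phi(-L)<\phi(L)$. Differentiating $\hat K=1/\phi(-L)$ and $C_b=1/\phi(L)$ gives
\[
\hat K'=e^{-L}\phi(L)^2/\phi(-L)^2.
\]
This is positive and tends to $\infty$ with $L$. It is increasing in $L$, so that $\hat K$ is concave, because
\[
\phi(L)\phi(-L)\,\frac{d\ln\hat K'}{dL}
=6-6\cosh L+2L\sinh L+L^2
=\sum_{k\ge2}\frac{4k-6}{(2k)!}L^{2k}>0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{l:shape}}

\begin{proof}
Consider a locus on which $\delta=0$, that is, $AR=1$. By (\ref{e:GB}), along it
\begin{equation}\label{e:locus}
\Big(\frac{dG}{dx},\frac{dB}{dx}\Big)=\frac{x-A}{x^2}\,\big(C_g,\;C_b\,xR\big).
\end{equation}
Since $G$ and $B$ start from $0$, both are negative at any point of the locus with $x\le A$. So $x>A$ wherever $f\ge0$. If $L\le L_g$, then $x>A$ on the whole locus, because $m\ge0$ gives $A\le e^{-L}<x$.

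An indifference curve that meets this locus at a point with $x>A$ has $dL/dp>0$ there. Indeed,
\[
\frac{dL}{dp}=\frac{\partial_pL\,\partial_qf-\partial_qL\,\partial_pf}{\partial_qf},
\]
and the numerator is the derivative of $f$ in the direction $(-\partial_qL,\partial_pL)$. This direction points along the locus toward larger $q$, so the derivative is positive by (\ref{e:locus}).

In case (i), $\delta$ can vanish only at $L_g$. By (\ref{e:dB}), $dB/dp$ is then negative along any indifference curve, except at isolated points. In case (ii), $\hat L<L_g$, so (\ref{e:locus}) gives the claim about $\hat\Pi$. Along a curve with $f\ge0$, we have $dL/dp>0$ whenever $L\in\{\hat L,\check L\}$. The elementary fact and (\ref{e:dB}) give the rest.
\end{proof}

\subsection{Proof of Lemma \ref{l:test}}

\begin{proof}
(i) Suppose $\pi$ minimizes $B$ on the arc, and let $\pi'\in P_\theta$ be strictly better for type $\theta$. Lower the $q$ of $\pi'$ until it reaches the arc. By (\ref{e:affine}), the resulting point is at least as good as $\pi$ for all lower types. So $\pi'$ is strictly better for them.

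Suppose instead that some point of the arc has a lower $B$ than $\pi$. By continuity, we may take it not to be an endpoint, so that it lies strictly below the ray $x=Q_\theta$. By (\ref{e:affine}), it is strictly worse than $\pi$ for all lower types. Raising its $q$ slightly gives the required experiment.

(ii) If $\pi\ne o$, then $\pi$ lies strictly below the ray, so the arc extends to both sides of it. By (i), $\pi$ is a local minimum of $B$ along the indifference curve. Lemma \ref{l:shape} allows this only if $C_g>\hat K(C_b)$ and $L=\hat L$.

(iii) Bayes' rule assigns to $\pi$ a belief below $\mu_\theta$, and $\pi$ is persuasive at it by (E1). By (E2), $f_\theta(\pi)\ge0$ and $f_k(\pi)\le v_k$ for all $k$. If $\pi$ were not robust for $\theta$, the experiment in (i) would be a credible deviation.
\end{proof}

\subsection{Proof of Lemma \ref{l:cut}}

\begin{proof}
Assume $\hat\Pi\cap P_N$ is nonempty; otherwise take $\hat q=0$. By Lemma \ref{l:shape}, we may index its points smoothly by the payoff $v=f_N\in(0,\bar v]$, which increases with $q$. The point $\pi(v)$ has coordinates $(x,\hat L)$ with $x\le Q_N$, and $\pi(\bar v)$ lies on the ray $x=Q_N$. Since $\hat L<L^*$, we have $\bar v<V(\mu_N,\mu_N)$. So the right endpoint $\pi^+(v)$ of the arc of type $N$ through $\pi(v)$ has coordinates $(Q_N,L^+)$ with $L^+>L^*$. It depends smoothly on $v$, because $df_N/dp<0$ on this part of the ray. Let
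\[
d(v)=B(\pi^+(v))-B(\pi(v)).
\]
By Lemmas \ref{l:shape} and \ref{l:test}, $\pi(v)$ is robust for $N$ if and only if $d(v)\ge0$.

Suppose $d(v)\le0$. Write $A^+,R^+$ and $\hat A,\hat R$ for the values of $A,R$ at $L^+$ and $\hat L$. Lemma \ref{l:shape} forces $L^+>\check L$, where $\delta<0$ and $m<0$. Hence
\[
A^+R^+<1<A^+e^{L^+}.
\]
Moreover, $B(\pi^+(v))\le B(\pi(v))\le B(\pi(\bar v))$. The first and last of these experiments lie on the same ray, so (\ref{e:GB}) gives $R^+\ge\hat R$. Let $s^+$ and $s$ be the slopes $dB/dG$ of the paths $\pi^+$ and $\pi$ at $v$. By (\ref{e:mn}) and (\ref{e:locus}),
\begin{equation}\label{e:slope}
s^+=\frac{C_b}{C_g}\,Q_N\,\frac{e^{L^+}-R^+}{A^+e^{L^+}-1}
\;>\;\frac{C_b}{C_g}\,Q_NR^+
\;\ge\;\frac{C_b}{C_g}\,x\hat R=s>0.
\end{equation}
On a path with slope $s>0$, we have $dB/dv=s/(\mu_N+(1-\mu_N)s)$, which increases with $s$. Therefore $d'(v)>0$ whenever $d(v)\le0$.

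Finally, $d(\bar v)>0$. Otherwise, $\pi^+(\bar v)$ would have a weakly lower $B$, and so a weakly higher $G$, than the point $\pi(\bar v)$ on the same ray. Then (\ref{e:GB}) would give $A^+\ge\hat A>0$ and $A^+R^+\ge\hat A\hat R=1$, a contradiction.

If $d$ has no zero, it is thus positive, and we take $\hat q=0$. Otherwise, by the elementary fact, $d(v)\ge0$ exactly when $v\ge v_0$, where $v_0<\bar v$ is its only zero. We then take $\hat q$ to be the $q$ of $\pi(v_0)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:pool}}

\begin{proof}
For any $\pi$, informative or not, $(\pi,\dots,\pi)$ is a D1 outcome if and only if
\begin{equation}\label{e:common}
\pi\in P(\mu_0),\qquad f_1(\pi)\ge V(\mu_1,\mu_1),\qquad \pi\text{ is robust for }N.
\end{equation}
Indeed, the first condition is (E1), the second is (E3) for type $1$, and the third is necessary by Lemma \ref{l:test}(iii). Conversely, (\ref{e:common}) gives $f_1(\pi),f_N(\pi)\ge0$, and (E2) follows because $f$ is affine in $\mu$. The gain from a credible deviation for a type $\theta\ge2$ would be nonpositive at $\mu_1$ and positive at $\mu_\theta$, hence positive at $\mu_N$. Since $P_\theta\subseteq P_N$, this contradicts robustness.

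Now let $\pi\in P(\mu_0)$ be informative. By Lemmas \ref{l:test}(ii) and \ref{l:cut}, it is robust for $N$ if and only if $\pi\in\hat\Pi$ and $q\ge\hat q$.
\end{proof}

\subsection{Proof of Proposition \ref{p:null}}

\begin{proof}
By (\ref{e:common}), $(o,\dots,o)$ is a D1 outcome if and only if $V(\mu_1,\mu_1)=0$ and $o$ is robust for $N$. Robustness fails exactly when $\mu_N$ belongs to
\[
M=\{\mu\in(0,\bar\beta):f(\pi,\mu)>0>B(\pi)\text{ for some }\pi\in P(\mu)\}.
\]
To see this, apply Lemma \ref{l:test}(i). If robustness fails, some $\pi\in P_N$ has $f_N(\pi)>0>f_1(\pi)$, and hence $B(\pi)<0$. If $\mu_N\in M$, lowering the $q$ of a witness $\pi$ gives a point of the arc with $B<0=B(o)$.

The set $M$ is upward closed in $(0,\bar\beta)$, because a witness has $G>B$ and $P(\mu)$ grows with $\mu$. It is open, because a witness remains one when $q$ is lowered slightly. It excludes all small $\mu$, by (\ref{e:si}).

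It remains to show that $M$ is nonempty. Fix $q<1$ with $q+C_g\ln q>0$. As $p$ rises from $q$ to $1$, $G$ stays above this positive constant, since $D(p\|q)\le-\ln q$. Meanwhile $B$ falls continuously from $q$ to $-\infty$. So some informative $\pi$ has $f(\pi,\bar\beta)>0>B(\pi)$. Since $\Q(\bar\beta)=1$, it is a witness for all $\mu$ near $\bar\beta$. Hence $M=(\bar\mu,\bar\beta)$ for some $\bar\mu\in(0,\bar\beta)$.

If $V(\mu_N,\mu_N)=0$, then $\mu_N\notin M$, and (\ref{e:si}) gives $\pi^{si}(\mu_\theta)=o$ for every $\theta$. So $(o,\dots,o)$ is a D1 outcome. In any other equilibrium outcome, the highest type $\theta$ with $\pi_\theta\ne o$ would have $\pi_\theta\in P_\theta$ by (E1). Her payoff would be negative, contrary to (E2).
\end{proof}

\subsection{Proof of Proposition \ref{p:sep}}

\begin{proof}
\textit{The program.} Let $\pi_1=\pi^{si}(\mu_1)$. Suppose $\pi_{\theta-1}\in P_{\theta-1}$ has been constructed, with first coordinate $p_{\theta-1}$ and payoff $v_{\theta-1}\ge0$. Write $\rho(p)=(p,Q_\theta p)$. The function $f_{\theta-1}(\rho(p))$ is at least $v_{\theta-1}$ at $p_{\theta-1}$ and tends to $-\infty$ as $p\to1$. So $r_\theta$ exists, and $\rho(p)$ is feasible in (\ref{e:prog}) for all $p\ge r_\theta$.

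Take a feasible $\pi=(p,q)$. If $p<r_\theta$, we can go from $\pi$ to $\rho(r_\theta)$ by moving right along an indifference curve of type $\theta-1$ and then weakly raising $q$. By Lemma \ref{l:shape}(i) and (\ref{e:affine}), this strictly benefits type $\theta$. If $p\ge r_\theta$ and $\pi\ne\rho(p)$, then $\rho(p)$ is strictly better for her. So (\ref{e:prog}) reduces to maximizing the strictly concave function $f_\theta(\rho(p))$ over $p\ge r_\theta$. Its unique solution is the one in (ii).

Since $o$ is feasible, $v_\theta\ge0$, and $\pi_\theta=o$ if $\pi^{si}(\mu_\theta)=o$. Otherwise $p_\theta\ge p^{si}_\theta>0$. The informative $\pi_\theta$ lie on distinct rays. This gives (iii) and (E1).

\textit{Existence.} Both $\pi_\theta$ and $\pi_{\theta-1}$ are feasible in (\ref{e:prog}). So the affine function $f(\pi_\theta,\mu)-f(\pi_{\theta-1},\mu)$ is nonpositive at $\mu_{\theta-1}$ and nonnegative at $\mu_\theta$. It is then nonpositive for all types below $\theta$ and nonnegative for the others. Thus $f_k(\pi_\theta)$ is maximized over $\theta$ at $\theta=k$, which gives (E2). A credible deviation would improve on $\pi^{si}(\mu_1)$ or on the solution of (\ref{e:prog}), so (E3) holds. By Lemma \ref{l:d1}, we have a D1 outcome.

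\textit{Uniqueness.} Let $(\pi'_\theta)$, with payoffs $(v'_\theta)$, be a D1 outcome or the outcome of a separating equilibrium. No informative experiment is shared; for a D1 outcome this follows from Lemma \ref{l:test}(ii) and (iii). So $\pi'_\theta\in P_\theta$ for all $\theta$, and $v'_1\le v_1$. If $v'_{\theta-1}\le v_{\theta-1}$, then $\pi'_\theta$ is feasible in (\ref{e:prog}) by (E2). By induction, $v'_\theta\le v_\theta$ for all $\theta$, with equality only if $\pi'_\theta=\pi_\theta$. This proves (iv).

If the two outcomes differ, let $\theta$ be the lowest type at which they do. Then $f_\theta(\pi_\theta)>v'_\theta$, while $f_k(\pi_\theta)\le v_k=v'_k$ for $k<\theta$. So $\pi_\theta$ is a credible deviation, and $(\pi'_\theta)$ is not a D1 outcome.
\end{proof}

\subsection{Proof of Proposition \ref{p:black}}

\begin{proof}
Since $(1-q)/(1-p)=xe^L$, informativeness strictly increases with $L$, and so with $p$, along a ray. The claim for $C_g\le\hat K(C_b)$ follows from $p_\theta\ge p^{si}_\theta$.

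Let $C_g>\hat K(C_b)$. Along $\hat\Pi$, both $x$ and $f_1$ increase with $q$. So $x\le\Q(\mu_0)$ is the only upper bound on $q$ in Proposition \ref{p:pool}, and the other two inequalities are lower bounds. If pooling outcomes exist, they therefore form a segment whose upper end is $(x,L)=(\Q(\mu_0),\hat L)$. Then $\Q(\mu_0)>e^{-\hat L}>e^{-L^*}$. By (\ref{e:si}), $\pi^{si}(\mu_0)$ lies on the same ray, at $L^*>\hat L$.
\end{proof}

\subsection{Proof of Proposition \ref{p:partial}}

\begin{proof}
By Lemma \ref{l:test}, a shared experiment belongs to $\hat\Pi\cup\{o\}$. By Lemma \ref{l:shape}(ii), all types rank the points of this set strictly and in the same order. By (E2), at most one of them is chosen.

Let $l$ and $h$ be the lowest and highest types choosing a shared experiment $\pi$. Suppose $l<k<h$ and $\pi_k\ne\pi$. The affine function $f(\pi_k,\mu)-f(\pi,\mu)$ is nonpositive at $\mu_l$ and $\mu_h$ and nonnegative at $\mu_k$, so it vanishes identically. Only type $k$ chooses $\pi_k$, so $\pi_k\in P_k$. Since $\pi$ is robust for $h$, so is $\pi_k$. By Lemma \ref{l:test}(ii), $\pi_k$ is then a second chosen point of $\hat\Pi\cup\{o\}$, a contradiction.
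\end{proof}

\end{document}
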